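\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[COMPLEX PLATEAU PROBLEM]{EXACT VOLUME FORMS AND THEIR APPLICATION TO THE COMPLEX PLATEAU PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact strongly pseudoconvex Calabi--Yau $CR$ manifold of dimension $3$ in the boundary of a strongly pseudoconvex domain in $\C^N$, with $H^2_h(X)=0$. Du and Yau proved that the variety bounded by $X$ has smooth normalization exactly when the $CR$ invariant $g^{(1,1)}(X)$ vanishes. We give a short proof of this theorem. It needs neither a resolution of singularities nor any criterion for quasi-homogeneity. The singular points are excluded by the Jordan decomposition of one vector field, prime avoidance, and the trace of a $2$-form.
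\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The complex Plateau problem concerns the real submanifolds of $\C^N$ that bound complex ones. Let $X$ be a compact connected strongly pseudoconvex $CR$ manifold of dimension $2n-1\ge3$, lying in the boundary of a bounded strongly pseudoconvex domain $D\subset\C^N$. By the work of Harvey and Lawson \cite{HL1}, $X$ bounds a unique variety $V\subset D$, and $V$ has finitely many singular points. One would like to read from $X$ alone whether such points occur.

For hypersurfaces with $n\ge3$, Yau \cite{Ya} did this with Kohn--Rossi cohomology. For $n=2$, Luk and Yau \cite{LY2} turned to the holomorphic De Rham group $H^2_h(X)$, whose vanishing restricts the singularities but does not exclude them. Du and Yau \cite{DY} then introduced the invariant $g^{(1,1)}(X)$, which counts holomorphic $2$-forms on $X$ modulo sums of products of holomorphic $1$-forms. They obtained the following two results, in which $\dim X=3$.

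\vspace{.3cm}\textbf{Theorem A.} \emph{Assume that $X$ is Calabi--Yau and $H^2_h(X)=0$. Then the normalization of $V$ is smooth if and only if $g^{(1,1)}(X)=0$.}

\vspace{.3cm}\textbf{Theorem B.} \emph{Assume that $N=3$ and $H^2_h(X)=0$. Then $V$ is smooth if and only if $g^{(1,1)}(X)=0$.}

\vspace{.3cm}
Their proof has three stages. First, $H^2_h(X)=0$ forces the $s$-invariants of the singularities to vanish. Second, a Gorenstein surface singularity with $s=0$ is quasi-homogeneous. Both facts come from \cite{LY2}; compare Wahl's characterization \cite{Wa}. Third, pole orders on the minimal good resolution show that a quasi-homogeneous singularity contributes to $g^{(1,1)}$.

Later de Fernex \cite{dF} observed that, for Gorenstein singularities, $g^{(1,1)}=0$ makes the tangent sheaf locally free. This allows one to replace the third stage by the graded case of the Zariski--Lipman conjecture, due to Hochster \cite{Ho} and Platte \cite{Pl}. The first two stages remain. For $N=3$, de Fernex removed the hypothesis on $H^2_h(X)$ by using the complete intersection case of the conjecture \cite{Ka}. A counterexample to the conjecture for general normal surfaces has now been announced \cite{OAI}; see also \cite{Co}.

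In this paper all three stages are replaced by a direct proof of one local statement (Theorem \ref{local}): \emph{a normal surface germ is smooth if, off its base point, it has holomorphic $1$-forms $\alpha,\beta,\eta$ such that $\alpha\wedge\beta$ and $d\eta$ have no zeros.} At a singular point, $\eta$ would produce a formal Euler derivation, and $\alpha,\beta$ would make this derivation part of a frame. The Jacobian of two homogeneous parameters would then lie in the ideal they generate, which is impossible. We never need the grading to converge or its weights to be positive.

The ingredients have a history. The passage to a free tangent sheaf is de Fernex's. Jordan decomposition of derivations was used by Saito \cite{Sa} and by Scheja and Wiebe \cite{SW} to construct gradings. Playing an Euler derivation against a trace is an idea from the graded case, due to Platte as far as we know. Lemma \ref{trace} is a form of a classical property of Jacobians, cf.\ \cite{SS2}. Our claim concerns the proof, and we claim no novelty for the local statement. The point is that freeness itself supplies the homogeneous parameters (Step 3 of Theorem \ref{local}), so that no structure theory of singularities is needed.

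Section 2 collects the classical facts that connect $X$ with its interior. Section 3 recalls the invariants and proves the local statement. Section 4 deduces Theorems A and B, together with the version in \cite{DY} that assumes $s(X)=0$ in place of $H^2_h(X)=0$.

\section{\textbf{Preliminaries}}

From now on $X\subset\partial D$ is as in the introduction and has dimension $3$. Let $S\subset\C T(X)$ be its $CR$ structure. Following Tanaka \cite{Ta}, put $\widehat T(X)=\C T(X)/\bar S$, a bundle of rank two. Let $\cS^k(X)$ be the space of smooth sections of $\wedge^k\widehat T(X)^*$ that satisfy the tangential Cauchy--Riemann equations. These are differential forms on $X$, and $d\cS^k(X)\subset\cS^{k+1}(X)$.

\begin{definition}
\emph{The second holomorphic De Rham group is $H^2_h(X)=\cS^2(X)/d\cS^1(X)$. We call $X$ Calabi--Yau if some element of $\cS^2(X)$ has no zeros.}
\end{definition}

We use three classical results.

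\begin{theorem}[\cite{HL1,HL2,LY1}]
\emph{$X$ bounds a unique two-dimensional analytic subvariety $V$ of $D$. Its singular set is finite, and near $X$ the set $V\cup X$ is a smooth manifold with boundary $X$.}
\end{theorem}

Let $Y$ be the normalization of $V$. It is a normal Stein surface with strongly pseudoconvex boundary $X$. We write $\Omega^{[k]}$ for the coherent reflexive sheaf of holomorphic $k$-forms defined on the smooth locus of a normal surface.

\begin{theorem}[\cite{He,HN}]\label{collar}
\emph{$Y$ is a relatively compact domain, with smooth boundary $X$, in a normal Stein surface $W$ whose singular points all lie in $Y$.}
\end{theorem}

The cited papers extend a complex structure across a smooth strongly pseudoconvex boundary. Adding a thin collar to $Y$ gives a strongly pseudoconvex space without compact curves, and such a space is Stein \cite{Na}. In holomorphic coordinates of $W$, the elements of $\cS^k(X)$ are the restrictions of $(k,0)$-forms whose coefficients are $CR$ functions on $X$.

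\begin{theorem}[Lewy, Hartogs]\label{extend}
\emph{Each element of $\cS^k(X)$ is the boundary value of a unique holomorphic $k$-form on $Y_{\mathrm{reg}}$ that is smooth up to $X$.}
\end{theorem}

Indeed, the coefficients extend to the inner side of $X$ by Lewy's theorem \cite[Theorem 2.6.13]{Hor}. On a normal Stein surface, a section of a reflexive coherent sheaf given outside a holomorphically convex compact set extends uniquely across that set \cite[Chapter I]{BS}. By uniqueness, extension commutes with $\wedge$ and $d$. We denote a form and its extension by the same letter.

\section{\textbf{$CR$-invariants and a criterion for smoothness}}

\begin{definition}[\cite{DY,LY2}]
\emph{Let $\langle\cS^1(X)\wedge\cS^1(X)\rangle$ be the space of finite sums of products of two elements of $\cS^1(X)$. Set
\[
g^{(1,1)}(X)=\dim\cS^2(X)/\langle\cS^1(X)\wedge\cS^1(X)\rangle .
\]
For a singular point $p\in Y$, let $M$ be a resolution of a small Stein neighborhood of $p$, with exceptional set $A$. Set
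\[
s_p=\dim\Gamma(M\setminus A,\Omega^2)/[\Gamma(M,\Omega^2)+d\Gamma(M\setminus A,\Omega^1)],
\]
and let $s(X)$ be the sum of the $s_p$.}
\end{definition}

The invariant $s$ plays no part in Theorems A and B. By a \emph{volume form at $p$} we mean a holomorphic $2$-form without zeros on a punctured neighborhood of $p$.

\begin{lemma}\label{boundary}
\emph{(1) If $Y$ is smooth, then $g^{(1,1)}(X)=0$.}

\emph{(2) Suppose that $X$ is Calabi--Yau or $N=3$, and let $p\in Y$. Then some $\theta\in\cS^2(X)$ is a volume form at $p$. If moreover $g^{(1,1)}(X)=0$, there are $\alpha,\beta\in\cS^1(X)$ such that $\alpha\wedge\beta$ is a volume form at $p$.}
\end{lemma}

\begin{proof}
(1) Embed the Stein manifold $W$ by functions $f_1,\dots,f_r$. The bundle surjection $(h_{ij})\mapsto\sum h_{ij}\,df_i\wedge df_j$ onto $\Omega^2_W$ has a holomorphic splitting, by Cartan's Theorem B. Restricted to $X$, the splitting writes each element of $\cS^2(X)$ as $\sum(h_{ij}\,df_i)\wedge df_j$ with $CR$ functions $h_{ij}$.

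(2) If $X$ is Calabi--Yau, take $\theta$ without zeros on $X$. Its zero set in $Y_{\mathrm{reg}}$ stays away from $X$. If that set were nonempty, its closure would be a compact curve in the Stein space $Y$, by the Remmert--Stein theorem. So it is empty.

If $N=3$, then $V$ is a hypersurface with isolated singularities, hence normal, and $Y=V$. For a local equation $F$ at $p$, the residue form $dz_1\wedge dz_2/F_{z_3}$ is a volume form at $p$, and it generates $\Omega^{[2]}_{W,p}$. By Cartan's Theorem A, some global section of $\Omega^{[2]}_W$ also generates this stalk. Let $\theta$ be its restriction to $X$.

Finally, if $g^{(1,1)}(X)=0$, write $\theta=\sum\alpha_j\wedge\beta_j$. By normality the functions $\alpha_j\wedge\beta_j/\theta$ are holomorphic at $p$. Their sum is $1$, so one of them is nonzero at $p$.
\end{proof}

The rest of this section is local. Let $(Y,p)$ be any normal surface germ, with local ring $(\cO,\m)$. Its completion $(R,\n)$ is a two-dimensional domain, faithfully flat over $\cO$. A \emph{system of parameters} in either ring is a pair generating an ideal primary to the maximal ideal. All derivations are $\C$-linear.

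\begin{lemma}\label{trace}
\emph{Let $f,g$ be a system of parameters of $\cO$. Then $df\wedge dg$ is not of the form $f\theta_1+g\theta_2$ with $\theta_1,\theta_2$ holomorphic $2$-forms on a punctured neighborhood of $p$.}
\end{lemma}

\begin{proof}
The map $(u,v)=(f,g)$ makes a small neighborhood of $p$ a branched cover of a ball $B\subset\C^2$, of some degree $\nu\ge1$, with $p$ the only point over $0$. Off the branch locus, let $\Tr\theta_j$ be the sum of $\theta_j$ over the sheets. By change of variables this form is locally square integrable on $B\setminus\{0\}$. It therefore extends holomorphically to $B\setminus\{0\}$, and then to $B$. A relation $df\wedge dg=f\theta_1+g\theta_2$ would give
\[
\nu\,du\wedge dv=u\Tr\theta_1+v\Tr\theta_2 ,
\]
which fails at the origin.
\end{proof}

\begin{lemma}\label{avoid}
\emph{If two vector subspaces $P,Q\subset\n$ together generate an $\n$-primary ideal, then $P\cup Q$ contains a system of parameters of $R$.}
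\end{lemma}

\begin{proof}
If one of the spaces is zero, replace it by the other. Only finitely many primes of height one contain $Q$, and none of them contains $P$. A complex vector space is not a finite union of proper subspaces, so some nonzero $f\in P$ lies in none of these primes. Then no minimal prime over $(f)$ contains $Q$, and we choose $g\in Q$ outside all the minimal primes over $(f)$.
\end{proof}

\begin{lemma}\label{euler}
\emph{Suppose that a derivation $\xi$ of $\cO$ preserves $\m$ and is not nilpotent on $\m/\m^2$. Then there are a continuous derivation $E$ of $R$ and minimal generators $x_1,\dots,x_e$ of $\n$ such that $Ex_i=w_ix_i$, where the $w_i$ are rational and not all zero.}
\end{lemma}

\begin{proof}
Choose a $\Q$-linear map $\phi:\C\to\Q$ that does not kill every eigenvalue of $\xi$ on $\m/\m^2$. Decompose the finite-dimensional algebra $\cO/\m^k$ into the generalized eigenspaces $A_{k,\lambda}$ of $\xi$. The Leibniz rule gives $A_{k,\lambda}A_{k,\mu}\subset A_{k,\lambda+\mu}$. Hence the operator equal to $\phi(\lambda)$ on each $A_{k,\lambda}$ is a derivation of $\cO/\m^k$.

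The projection $\cO/\m^{k+1}\to\cO/\m^k$ maps $A_{k+1,\lambda}$ onto $A_{k,\lambda}$. So these derivations have an inverse limit $E$. For the same reason, a basis of $\m/\m^2$ made of generalized eigenvectors of $\xi$ lifts, one order at a time, to eigenvectors $x_i$ of $E$.
\end{proof}

We can now prove the result on which everything rests.

\begin{theorem}\label{local}
\emph{Let $(Y,p)$ be a normal surface germ. Suppose that $\alpha,\beta,\eta$ are holomorphic $1$-forms on a punctured neighborhood of $p$, and that both $\alpha\wedge\beta$ and $d\eta$ are volume forms at $p$. Then $Y$ is smooth at $p$.}
\end{theorem}

\begin{proof}
Assume that $p$ is singular. Embed the germ in $(\C^r,0)$, with coordinates $z_i$. By normality, the holomorphic vector fields on the punctured germ are the derivations of $\cO$. Each derivation lifts to an ambient vector field whose flow preserves $Y$, and so fixes the isolated singular point $p$. Therefore
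\begin{equation}\label{vanish}
\text{every derivation of $\cO$ maps $\cO$ into $\m$, and hence $\m^k$ into $\m^k$.}
\end{equation}

Put $\omega=d\eta$, and rescale $\alpha$ so that $\alpha\wedge\beta=\omega$. Let $\xi_1,\xi_2$ be the frame dual to $\alpha,\beta$. Any derivation $\delta$ of $\cO$ equals $\alpha(\delta)\xi_1+\beta(\delta)\xi_2$, with coefficients in $\cO$ by normality. For $a,b\in\cO$ we have $da\wedge db=\{a,b\}\,\omega$, where
\[
\{a,b\}=(\xi_1a)(\xi_2b)-(\xi_2a)(\xi_1b).
\]
The $\xi_j$ and the bracket extend to $R$ by continuity. By \eqref{vanish}, $\{\n^k,R\}\subset\n^k$.

\smallskip
\emph{Step 1. Some derivation of $\cO$ is not nilpotent on $\m/\m^2$.} Define $\xi$ by $i_\xi\omega=\eta$, so that $L_\xi\omega=d\eta=\omega$. Applying $L_\xi^n$ to $da\wedge db=\{a,b\}\,\omega$ gives
\[
(\xi+1)^n\{a,b\}=\sum_{j=0}^n\binom nj\{\xi^ja,\xi^{n-j}b\}.
\]
Suppose that $\xi$ is nilpotent on $\m/\m^2$. Then it is nilpotent on every $\cO/\m^k$, so the right side lies in $\m^k$ for large $n$. Also $\xi+1$ is invertible on $\cO/\m^k$. Thus $\{a,b\}\in\m^k$ for all $k$, and $da\wedge db=0$ for all $a,b$. This is absurd.

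Let $E$, $x_i$, $w_i$ be given by Lemma \ref{euler} for this $\xi$.

\smallskip
\emph{Step 2. For all $a,b\in R$,}
\begin{equation}\label{key}
\{a,b\}\in(Ea,Eb)R .
\end{equation}
Let $F_l$ generate the ideal of $Y$. The derivations of $\cO$, and the continuous derivations of $R$, correspond to the solutions $(c_i)$ in the respective ring of the linear system $\sum_i c_i\,\partial F_l/\partial z_i=0$. By flatness, the solutions in $\cO$ generate those in $R$. So $E=h_1\xi_1+h_2\xi_2$ with $h_1,h_2\in R$.

If both $h_j$ were in $\n$, then \eqref{vanish} would give $E(R)\subset\n^2$. But $Ex_i=w_ix_i\notin\n^2$ for some $i$. So one of them, say $h_1$, is a unit, and \eqref{key} follows from
\[
h_1\{a,b\}=(Ea)(\xi_2b)-(Eb)(\xi_2a).
\]

\smallskip
\emph{Step 3. $R$ has a system of parameters $f,g$ consisting of eigenvectors of $E$.} Let $I\subset\n$ be the ideal generated by the $x_i$ with $w_i\ne0$. Every element of $R$ is a power series in $x_1,\dots,x_e$, so $E(R)\subset I$. By \eqref{key}, $I$ contains all the $\{z_i,z_j\}$. These convergent functions have no common zero on the punctured germ, so $I$ is $\n$-primary.

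Raise the generators of $I$ to powers whose eigenvalues are all $\pm w$, for a single $w>0$. Let $P$ and $Q$ be the spans of the powers with eigenvalue $w$ and $-w$, respectively. Now apply Lemma \ref{avoid}.

\smallskip
\emph{Step 4. The contradiction.} By \eqref{key}, $\{f,g\}\in(f,g)R$. Choose $k$ with $\n^k\subset(f,g)R$, and choose $f_0,g_0\in\cO$ congruent to $f,g$ modulo $\n^{k+1}$. Then $(f_0,g_0)R=(f,g)R$ by Nakayama's lemma, and $\{f_0,g_0\}\equiv\{f,g\}$ modulo $\n^{k+1}$. Hence $f_0,g_0$ is a system of parameters of $\cO$, and
\[
\{f_0,g_0\}\in(f_0,g_0)R\cap\cO=(f_0,g_0)\cO .
\]
Multiplying by $\omega$, we contradict Lemma \ref{trace}.
\end{proof}

\section{\textbf{The classical complex Plateau problem}}

We return to the normalization $Y$ of the variety $V$ bounded by $X$. Since $Y=V$ when $N=3$, the next statement contains both Theorem A and Theorem B.

\begin{theorem}
\emph{Suppose that $X$ is Calabi--Yau or $N=3$, and that $H^2_h(X)=0$. Then $Y$ is smooth if and only if $g^{(1,1)}(X)=0$.}
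\end{theorem}

\begin{proof}
$(\Rightarrow)$: This is Lemma \ref{boundary}(1).

$(\Leftarrow)$: Let $p\in Y$, and take $\theta,\alpha,\beta$ from Lemma \ref{boundary}(2). Since $H^2_h(X)=0$, we have $\theta=d\eta$ with $\eta\in\cS^1(X)$. By Theorem \ref{extend} this equation holds on $Y_{\mathrm{reg}}$. Theorem \ref{local} now shows that $p$ is a smooth point.
\end{proof}

Du and Yau also give a version with the $s$-invariant. For it we need one more classical fact \cite{Dur}: if a volume form at a normal surface singularity extends holomorphically to a resolution, then the singularity is $\C^2/G$ for a finite group $G\subset SL_2(\C)$.

\begin{theorem}
\emph{Suppose that $X$ is Calabi--Yau or $N=3$. Then $Y$ is smooth if and only if $s(X)=g^{(1,1)}(X)=0$.}
\end{theorem}

\begin{proof}
$(\Rightarrow)$: The sum defining $s(X)$ is empty, and Lemma \ref{boundary}(1) applies.

$(\Leftarrow)$: Suppose that $p$ is singular, and take $\theta,\alpha,\beta$ from Lemma \ref{boundary}(2). Since $s_p=0$, we can write $\theta=h\theta+d\eta$ near $p$, where $h\in\cO$ and $h\theta$ is holomorphic on a resolution. If $h(p)=0$, then $d\eta$ is a volume form at $p$. If $h(p)\ne0$, the germ is $\C^2/G$ with $G\subset SL_2(\C)$. The invariant form $u\,dv-v\,du$ then descends to a $1$-form whose derivative is a volume form at $p$. In both cases Theorem \ref{local} gives a contradiction.
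\end{proof}

\begin{remark}
For $N=3$ the form $\eta$ is not needed. This is de Fernex's improvement of Theorem B \cite{dF}, and the local fact behind it goes back to Scheja and Storch \cite{SS1}. Here is a short argument.

At a singular point $0$ of $V=\{F=0\}$, rescale $\alpha$ so that $\alpha\wedge\beta$ is the residue form. Lift the dual frame to vector fields $\xi_1,\xi_2$ on $(\C^3,0)$, which vanish at $0$. Their cross product equals $\nabla F$ on $V$, so $\xi_1\times\xi_2=\nabla F-Fc$ for a holomorphic vector $c$. The locus where a $2\times3$ matrix has rank at most one has codimension at most two. Hence $\xi_1\times\xi_2$ vanishes along a nonconstant holomorphic arc $\gamma$ through $0$. Then $(F\circ\gamma)'=(F\circ\gamma)\,(c(\gamma)\cdot\gamma')$, so $F\circ\gamma=0$ and $\nabla F\circ\gamma=0$. This is impossible at an isolated singularity.
\end{remark}

\begin{remark}
If the example announced in \cite{OAI} is correct, the hypothesis $H^2_h(X)=0$ cannot be dropped from Theorem A. A small link $X$ of a singular point of that surface carries a holomorphic coframe $\alpha,\beta$. So $X$ is Calabi--Yau and $g^{(1,1)}(X)=0$, although $X$ bounds a singular normal surface. None of our proofs depends on that example.
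\end{remark}

\begin{thebibliography}{Ha-La2}

\bibitem[Ba-St]{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Co]{Co} M. Corr\^ea, \emph{Foliations and free tangent sheaves}, arXiv:2611.41117.

\bibitem[dF]{dF} T. de Fernex, \emph{Smooth solutions to the complex Plateau problem}, arXiv:1801.00503.

\bibitem[Du-Ya]{DY} R. Du and S. S.-T. Yau, \emph{Kohn--Rossi cohomology and its application to the complex Plateau problem, III}, J. Differential Geom. 90 (2012), 251--266; arXiv:1203.1380.

\bibitem[Dur]{Dur} A. Durfee, \emph{Fifteen characterizations of rational double points and simple critical points}, Enseign. Math. 25 (1979), 131--163.

\bibitem[Ha-La1]{HL1} F. R. Harvey and H. B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. 102 (1975), 223--290.

\bibitem[Ha-La2]{HL2} F. R. Harvey and H. B. Lawson, \emph{Addendum to Theorem 10.4 in ``Boundaries of analytic varieties''}, preprint, 2000.

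\bibitem[He]{He} D. Heunemann, \emph{Extension of the complex structure from Stein manifolds with strictly pseudoconvex boundary}, Math. Nachr. 128 (1986), 57--64.

\bibitem[Hi-Na]{HN} C. D. Hill and M. Nacinovich, \emph{A collar neighborhood theorem for a complex manifold}, Rend. Sem. Mat. Univ. Padova 91 (1994), 23--30; see also ibid. 152 (2024), 167--170.

\bibitem[Ho]{Ho} M. Hochster, \emph{The Zariski--Lipman conjecture in the graded case}, J. Algebra 47 (1977), 411--424.

\bibitem[H\"or]{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[K\"a]{Ka} R. K\"allstr\"om, \emph{The Zariski--Lipman conjecture for complete intersections}, J. Algebra 337 (2011), 169--180.

\bibitem[Lu-Ya1]{LY1} H. S. Luk and S. S.-T. Yau, \emph{Counterexample to boundary regularity of a strongly pseudoconvex CR submanifold: an addendum to the paper of Harvey--Lawson}, Ann. of Math. 148 (1998), 1153--1154.

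\bibitem[Lu-Ya2]{LY2} H. S. Luk and S. S.-T. Yau, \emph{Kohn--Rossi cohomology and its application to the complex Plateau problem, II}, J. Differential Geom. 77 (2007), 135--148.

\bibitem[Na]{Na} R. Narasimhan, \emph{The Levi problem for complex spaces, II}, Math. Ann. 146 (1962), 195--216.

\bibitem[OAI]{OAI} OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, 23 September 2026, github.com/openai/math.

\bibitem[Pl]{Pl} E. Platte, \emph{Ein elementarer Beweis des Zariski-Lipman-Problems f\"ur graduierte analytische Algebren}, Arch. Math. 31 (1978), 143--145.

\bibitem[Sa]{Sa} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem[Sc-St1]{SS1} G. Scheja and U. Storch, \emph{Differentielle Eigenschaften der Lokalisierungen analytischer Algebren}, Math. Ann. 197 (1972), 137--170.

\bibitem[Sc-St2]{SS2} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.

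\bibitem[Sc-Wi]{SW} G. Scheja and H. Wiebe, \emph{Zur Chevalley-Zerlegung von Derivationen}, Manuscripta Math. 33 (1980/81), 159--176.

\bibitem[Ta]{Ta} N. Tanaka, \emph{A differential geometric study on strongly pseudo-convex manifolds}, Kinokuniya, Tokyo, 1975.

\bibitem[Wa]{Wa} J. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. 55 (1985), 269--288.

\bibitem[Ya]{Ya} S. S.-T. Yau, \emph{Kohn--Rossi cohomology and its application to the complex Plateau problem, I}, Ann. of Math. 113 (1981), 67--110.

\end{thebibliography}

\end{document}
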